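\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}

\begin{document}

\title{The sign of fundamental solutions of higher order elliptic operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider homogeneous elliptic operators of order $2m\ge4$ with real constant coefficients in $\R^n$, $n\ge 2m$. Grunau, Romani and Sweers proved that the fundamental solution is always positive near its pole if $n=2m$ or $n=2m+1$, whereas for each $n\ge2m+2$ there are operators for which it changes sign. We give a short proof of this theorem, based on Fourier inversion and Fubini's theorem. The positive cases are read off from the heat kernel. Sign change follows, for all $m\ge 2$ and $n\ge 2m+2$ at once, by integrating the fundamental solution against the two nonnegative functions $e^{-|x|^2/2}$ and $x_n^2e^{-|x|^2/2}$. No value of the sign changing solution has to be computed, and no induction on the dimension is needed. In a separate section we obtain their explicit formulae from a one-dimensional Fourier transform.
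\end{abstract}

\section{Introduction and main results}

\paragraph{Elliptic operators and their symbols.}
Let $Q$ be a real homogeneous polynomial of degree $2m$ on $\R^n$ with $Q(\xi)>0$ for $\xi\ne0$. We call $Q$ an \emph{elliptic symbol} and associate with it the operator
\[
L=(-1)^mQ\Big(\frac{\partial}{\partial x_1},\dots,\frac{\partial}{\partial x_n}\Big).
\]
Throughout the paper we assume that
\[
d:=n-2m\ge0 .
\]

\paragraph{Fundamental solutions.}
A fundamental solution is a real distribution $K$ with $LK=\delta_0$. Solutions of $Lv=0$ are smooth by elliptic regularity \cite[Corollary 8.3.2]{Hormander}, so all fundamental solutions have the same singularity at the origin. If $d=0$, the letter $K$ may stand for any of them. If $d>0$, it stands for the one which is homogeneous of degree $-d$; we construct it in Lemma~\ref{lem:K}. It is unique, because a smooth function on $\R^n$ which is homogeneous of negative degree vanishes. In particular it coincides with John's fundamental solution \cite{John}, which is the one used in \cite{GRS}.

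\paragraph{Positivity questions.}
Green functions of higher order boundary value problems often fail to be positive, see \cite{GGS}. One may still ask for positivity close to the pole, which is a question about $K$ alone. For $d>0$, homogeneity shows that $K$ tends to $+\infty$ or $-\infty$ at the pole along every ray on which it is positive or negative, respectively. The same is then true of every other fundamental solution. Hence it suffices to decide which signs $K$ takes.

\paragraph{Previous results.}
Sign changing examples in dimensions $n\ge2m+3$ go back to Maz'ya and Nazarov \cite{MazyaNazarov} and Davies \cite{Davies}. The sharp range $n\ge 2m+2$ was found by Grunau, Romani and Sweers \cite{GRS}, and we know of no other proof of their result. They differentiate John's plane wave integral to obtain a formula for $K$ when $n=2m+2$. Into this formula they insert symbols which degenerate along a circular cone, and they determine the sign of the leading singular term by a second order expansion. A method of descent carries the example to higher dimensions. Positive directions are found by a further argument, which uses the Green function of a ball and G\aa{}rding's inequality.

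For $d>0$, the inequality $K\ge0$ means that $1/Q$ is a positive definite distribution. This property has been studied for general homogeneous functions in convex geometry, see Koldobsky \cite{Koldobsky99,KoldobskyBook}. The case $d=1$ is covered by \cite[Lemma 3]{Koldobsky99}. In \cite[Lemma 10]{Koldobsky99} sign change is detected through moments of the Fourier transform of $\|\xi\|_q^{-p}$, which for $Q=\sum_j\xi_j^{2m}$ gives examples when $n\ge2m+4$.

\paragraph{Aim and results.}
Our aim is a short proof of the classification obtained in \cite{GRS}. The following statement comprises Theorems 1.1, 1.5 and 2.3 and Corollaries 1.4 and 1.6 of that paper.

\begin{thm}\label{thm:main}
Let $m\ge2$.
\begin{enumerate}[i)]
\item If $n=2m$, then $K(x)\to+\infty$ as $x\to0$, for every elliptic symbol.
\item If $n=2m+1$, then $K>0$ in $\R^n\setminus\{0\}$, for every elliptic symbol.
\item If $n>2m$, then $K$ is positive on some ray, for every elliptic symbol.
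\item If $n\ge2m+2$ and $\varepsilon>0$ is small enough, then the fundamental solution of
\begin{equation}\label{eq:Leps}
L_\varepsilon=(-\Delta)^{m-2}\Big((3\partial_n^2-2\Delta)^2+\varepsilon\Delta^2\Big)
\end{equation}
is positive on some ray and negative on another one.
\end{enumerate}
\end{thm}

Parts i)--iii) are proved in Section~\ref{sec:basic} and part iv) in Section~\ref{sec:sign}. The main point is the identity
\[
\int_{\R^n}K(x)\,x_n^2\,e^{-|x|^2/2}\,dx=c\int_{\Sp}\frac{1-(n-2m)\,\theta_n^2}{Q(\theta)}\,d\theta,\qquad c>0 .
\]
No derivative of $Q$ occurs in it. The numerator takes negative values exactly when $n\ge2m+2$, and it only remains to make $Q$ small where it does.

The idea of letting the symbol degenerate along a cone comes from \cite[Section 5]{GRS}. Writing a homogeneous function as an integral of exponentials is a classical device, used for instance in \cite{Koldobsky99}. The identity above can also be viewed as the case of spherical harmonics of degrees $0$ and $2$ in the Bochner--Hecke formula \cite[Chapter III, Theorem 5]{Stein}. Our contribution is the observation that this single moment already detects the sharp dimension.

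\medskip
Although Theorem~\ref{thm:main} does not depend on them, we also prove the explicit formulae of \cite{GRS}. By homogeneity it is enough to give $K(e)$ for unit vectors $e$.

\begin{thm}\label{thm:formulae}
Let $d=n-2m\ge1$ and $e\in\Sp$, and put
\[
A(t):=\int_{\Sp\cap e^\perp}\frac{d\omega}{Q(\omega+te)},\qquad t\in\R .
\]
Then
\begin{align}
K(e)&=\frac{(-1)^{(d-1)/2}}{2^n\pi^{n-1}}\,A^{(d-1)}(0)&&\text{if $n$ is odd},\label{eq:odd}\\
K(e)&=\frac{(-1)^{d/2}}{(2\pi)^n}\int_\R\frac{A^{(d-1)}(t)}{t}\,dt&&\text{if $n$ is even}.\label{eq:even}
\end{align}
\end{thm}

After differentiation under the integral sign, \eqref{eq:odd} is \cite[Theorem 1.2]{GRS}. Formula \eqref{eq:even} holds in every even dimension $n>2m$. For $n=2m+2$ an integration by parts turns it into \cite[Theorem 1.3]{GRS}:

\begin{cor}\label{cor:even}
Let $n=2m+2$, $e\in\Sp$ and $f=1/Q$. Writing $u=\theta\cdot e$, we have
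\[
K(e)=\frac{2}{(2\pi)^n}\bigg\{m\int_{\Sp}f\,d\theta+\int_{\Sp\cap\{u>0\}}\Big[nu\,\partial_ef+2mf+\partial_e^2f+u^2\Delta f\Big]\log u\;d\theta\bigg\}.
\]
\end{cor}

Both proofs are given in Section~\ref{sec:formulae}. Formulae of this type, with powers of the Laplacian in place of directional derivatives, are known for general even homogeneous functions; see \cite[Lemma 3.16]{KoldobskyBook} and \cite[Lemma 3.1]{Yaskin}.

\paragraph{Notation.}
We write $\xi=(\xi',\xi_n)$ and $\widehat\varphi(\xi)=\int e^{-ix\cdot\xi}\varphi(x)\,dx$, so that $\widehat{L\varphi}=Q\widehat\varphi$. The Schwartz space is denoted by $\mathcal S$. Surface measures on spheres are written $d\theta$ and $d\omega$, and $\sigma_k$ is the area of the unit sphere in $\R^k$.

\section{Basic observations}\label{sec:basic}

\subsection{The fundamental solution as an integral of the heat kernel}

The function $e^{-Q}$ is real, even and belongs to $\mathcal S$. The same is therefore true of the heat kernel at time one,
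\[
p(x):=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi-Q(\xi)}\,d\xi .
\]
For $x\neq0$ we define
\begin{equation}\label{eq:K}
K(x):=\begin{cases}
\displaystyle 2m\int_0^\infty s^{d-1}p(sx)\,ds&\text{if }d>0,\\[3mm]
\displaystyle 2m\int_0^\infty\big(p(sx)-p(0)\mathbf 1_{(0,1)}(s)\big)\,\frac{ds}{s}&\text{if }d=0.
\end{cases}
\end{equation}

\begin{lem}\label{lem:K}
The function $K$ is continuous on $\R^n\setminus\{0\}$, locally integrable on $\R^n$, and satisfies $LK=\delta_0$. If $d=0$, then
\begin{equation}\label{eq:log}
K(x)=K(x/|x|)-2m\,p(0)\log|x| .
\end{equation}
If $d>0$, then $K$ is homogeneous of degree $-d$ and
\begin{equation}\label{eq:parseval}
\int_{\R^n}K\varphi\,dx=(2\pi)^{-n}\int_{\R^n}\frac{\widehat\varphi(\xi)}{Q(\xi)}\,d\xi\qquad\text{for all }\varphi\in\mathcal S .
\end{equation}
\end{lem}

\begin{proof}
Continuity follows by dominated convergence. The substitution $s\mapsto s/|x|$ gives the homogeneity and \eqref{eq:log}. It also shows that the integrals in \eqref{eq:K}, taken with absolute values, are at most $C|x|^{-d}$ and $C(1+|\log|x||)$, respectively. These bounds are locally integrable, so Fubini's theorem applies to $\int K\varphi$.

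For $\varphi\in\mathcal S$ and $s>0$, Parseval's formula gives
\[
2m\,s^{d-1}\int_{\R^n}p(sx)\varphi(x)\,dx=(2\pi)^{-n}\int_{\R^n}2m\,s^{-2m-1}e^{-s^{-2m}Q(\xi)}\,\widehat\varphi(\xi)\,d\xi .
\]
We integrate over $s\in(0,\infty)$ and use $\int_0^\infty2m\,s^{-2m-1}e^{-s^{-2m}Q}\,ds=1/Q$. If $d>0$, then $\widehat\varphi/Q$ is integrable and we obtain \eqref{eq:parseval}. If $d=0$, we obtain the same identity for $\varphi=L\psi$ with $\psi\in\mathcal S$: here $\widehat\varphi/Q=\widehat\psi$ is integrable, and the subtracted constant in \eqref{eq:K} drops out because $\int\varphi=0$. In both cases $\int K\,L\psi=(2\pi)^{-n}\int\widehat\psi=\psi(0)$.
\end{proof}

\subsection{Positivity in the dimensions $\boldsymbol{n=2m}$ and $\boldsymbol{n=2m+1}$}

\begin{proof}[Proof of Theorem \ref{thm:main} i) and ii)]
Part i) follows from \eqref{eq:log}, since $p(0)=(2\pi)^{-n}\int e^{-Q}>0$.

Let now $d=1$ and $e\in\Sp$. We have $p(se)=(2\pi)^{-n}\int_\R e^{is\tau}a(\tau)\,d\tau$, where $a(\tau):=\int_{e^\perp}e^{-Q(\eta+\tau e)}\,d\eta$ belongs to $\mathcal S(\R)$. Since $p$ is even, Fourier inversion on the line yields
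\[
K(e)=m\int_\R p(se)\,ds=m\,(2\pi)^{1-n}a(0)>0 .\qedhere
\]
\end{proof}

\subsection{Gaussian moments and positive directions}

\begin{lem}\label{lem:moments}
Let $d>0$, $g(x):=e^{-|x|^2/2}$ and $c:=(2\pi)^{-n/2}\int_0^\infty r^{d-1}e^{-r^2/2}\,dr>0$. Then
\begin{equation}\label{eq:moments}
\int_{\R^n}Kg\,dx=c\int_{\Sp}\frac{d\theta}{Q(\theta)},\qquad
\int_{\R^n}K\,x_n^2\,g\,dx=c\int_{\Sp}\frac{1-d\,\theta_n^2}{Q(\theta)}\,d\theta .
\end{equation}
\end{lem}

\begin{proof}
The Fourier transforms of $g$ and $x_n^2g$ are $(2\pi)^{n/2}g$ and $(2\pi)^{n/2}(1-\xi_n^2)g$. Insert them into \eqref{eq:parseval}, pass to polar coordinates $\xi=r\theta$, and use
\[
\int_0^\infty r^{d+1}e^{-r^2/2}\,dr=d\int_0^\infty r^{d-1}e^{-r^2/2}\,dr .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} iii)]
The first integral in \eqref{eq:moments} is positive. Hence $K$ is positive at some point, and by homogeneity on the ray through it.
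\end{proof}

\section{Sign changing fundamental solutions for $\boldsymbol{n\ge2m+2}$}\label{sec:sign}

\begin{proof}[Proof of Theorem \ref{thm:main} iv)]
The symbol of \eqref{eq:Leps} is
\[
Q_\varepsilon(\xi)=|\xi|^{2m-4}\big((3\xi_n^2-2|\xi|^2)^2+\varepsilon|\xi|^4\big).
\]
On $\Sp$ it equals $(3\theta_n^2-2)^2+\varepsilon$, so it is elliptic. Moreover $Q_\varepsilon(\theta)\ge\frac14$ wherever $\theta_n^2\le\frac12$. Let $K_\varepsilon$ be the fundamental solution. Since $d\ge2$, Lemma~\ref{lem:moments} gives
\[
\frac1c\int_{\R^n}K_\varepsilon\,x_n^2\,g\,dx\le\int_{\Sp}\frac{1-2\theta_n^2}{Q_\varepsilon(\theta)}\,d\theta
\le4\sigma_n-2\sigma_{n-1}\int_{1/\sqrt2}^1\frac{(2u^2-1)(1-u^2)^{(n-3)/2}}{(3u^2-2)^2+\varepsilon}\,du .
\]
The last integrand is nonnegative. As $\varepsilon\downarrow0$, it increases to a function with a double pole at $u=\sqrt{2/3}\in(1/\sqrt2,1)$. By monotone convergence the right-hand side tends to $-\infty$. So for all small $\varepsilon$ the function $K_\varepsilon$ is negative at some point, and hence on a ray. Part iii) supplies a positive ray.
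\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The argument also applies, for every $n\ge 2m+2$, to the symbols
\[
|\xi'|^{2m}-\alpha|\xi'|^{2m-2}\xi_n^2+\xi_n^{2m},\qquad \alpha\uparrow\alpha^*:=m(m-1)^{\frac1m-1},
\]
of \cite[Section 5]{GRS}. They decrease to a nonnegative polynomial whose zero set is the cone $\xi_n^2=(m-1)^{-1/m}|\xi'|^2$. Replacing $\xi_n$ by $\delta\xi_n$ with a suitable $\delta>0$ moves this cone to $\{\theta_n^2=2/3\}$. The fundamental solution becomes $\delta^{-1}K(x',x_n/\delta)$, which takes the same signs as $K$. The proof above then goes through with another positive constant in place of $\frac14$.
\end{remark}

\section{Explicit formulae}\label{sec:formulae}

\subsection{Reduction to one variable and the proof of Theorem \ref{thm:formulae}}

\begin{proof}[Proof of Theorem \ref{thm:formulae}]
After a rotation we may assume that $e=e_n$. The function $A$ is smooth and even, and $|A^{(k)}(t)|\le C_k(1+|t|)^{-2m-k}$ by the homogeneity of $\partial_n^k(1/Q)$. Thus all its derivatives are integrable, and $\widehat A$ is even and rapidly decreasing.

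\medskip\noindent\textbf{Step 1.} We show that
\begin{equation}\label{eq:oneD}
K(e)=(2\pi)^{-n}\int_0^\infty\tau^{d-1}\widehat A(\tau)\,d\tau .
\end{equation}
The partial Fourier transform $h(\xi',s):=\int_\R e^{is\xi_n-Q(\xi',\xi_n)}\,d\xi_n$ belongs to $\mathcal S(\R^n)$. By \eqref{eq:K},
\[
(2\pi)^nK(e)=2m\int_{\R^{n-1}}\int_0^\infty s^{d-1}h(\xi',s)\,ds\,d\xi',
\]
and this integral converges absolutely. Put $\xi'=r\omega$ and $s=\tau/r$, and substitute $\xi_n=rt$ in $h$. Since $n-1-d=2m-1$, we get
\[
(2\pi)^nK(e)=\int_0^\infty\tau^{d-1}\bigg(\int_{\mathbb S^{n-2}}\int_0^\infty\!\!\int_\R2m\,r^{2m-1}e^{i\tau t-r^{2m}Q(\omega,t)}\,dt\,dr\,d\omega\bigg)d\tau .
\]
We have $\int_0^\infty2m\,r^{2m-1}e^{-r^{2m}Q}\,dr=1/Q$ and $A\in L^1(\R)$. So the integral in brackets converges absolutely and equals $\widehat A(\tau)$. This proves \eqref{eq:oneD}.

\medskip\noindent\textbf{Step 2.} The Fourier transform of $A^{(d-1)}$ is $(i\tau)^{d-1}\widehat A(\tau)$. If $d$ is odd, the integrand in \eqref{eq:oneD} is even. By Fourier inversion the integral equals $(-1)^{(d-1)/2}\pi A^{(d-1)}(0)$, which gives \eqref{eq:odd}.

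If $d$ is even, then $A^{(d-1)}$ is odd, so $\tau^{d-1}\widehat A(\tau)=(-1)^{d/2}\int_\R\sin(\tau t)A^{(d-1)}(t)\,dt$. Hence
\[
\int_0^R\tau^{d-1}\widehat A(\tau)\,d\tau=(-1)^{d/2}\int_\R(1-\cos Rt)\,\frac{A^{(d-1)}(t)}{t}\,dt .
\]
The function $A^{(d-1)}(t)/t$ is integrable. Letting $R\to\infty$, we obtain \eqref{eq:even} from the Riemann--Lebesgue lemma.
\end{proof}

\begin{example}
Let $n\ge5$, $\gamma\in(0,\pi)$ and $Q=|\xi'|^4+2\cos\gamma\,|\xi'|^2\xi_n^2+\xi_n^4$. For $e=e_n$ and $z=e^{i\gamma/2}$ we have
\[
A(t)=\frac{\sigma_{n-1}}{2i\sin\gamma}\Big(\frac1{t^2+\bar z^2}-\frac1{t^2+z^2}\Big).
\]
The Fourier transform of $(t^2+z^2)^{-1}$ is $\pi z^{-1}e^{-z|\tau|}$, so \eqref{eq:oneD} gives
\[
K(e_n)=\frac{\pi\,\sigma_{n-1}\,\Gamma(n-4)}{(2\pi)^n}\,\frac{\sin\big(\frac{n-3}2\gamma\big)}{\sin\gamma}.
\]
This is the value found in \cite[Proposition 3.2]{GRS}. As observed there, for $n\ge8$ it is negative for some $\gamma<\pi/2$, where the symbol is convex.
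\end{example}

\subsection{The dimension $\boldsymbol{n=2m+2}$}

\begin{proof}[Proof of Corollary \ref{cor:even}]
We parametrise the sphere by $\theta=(\omega+te)/\rho$, where $\omega\in\Sp\cap e^\perp$ and $\rho=\sqrt{1+t^2}$. Then $u=t/\rho$ and $d\theta=\rho^{-n}\,d\omega\,dt$. Since $f$ is homogeneous of degree $2-n$, we have $\int f(r\omega+te)\,d\omega=r^{2-n}A(t/r)$. The Laplacian in cylindrical coordinates therefore gives
\begin{align*}
B(t):=\int_{\Sp\cap e^\perp}\Delta f(\omega+te)\,d\omega
&=\Big(\partial_r^2+\frac{n-2}r\,\partial_r+\partial_t^2\Big)\big(r^{2-n}A(t/r)\big)\Big|_{r=1}\\
&=\rho^2A''+ntA'+(n-2)A=\big(\rho^2A'+(n-2)tA\big)' .
\end{align*}
By homogeneity, the first term inside the braces of Corollary~\ref{cor:even} equals $(n-2)\int_0^\infty A\rho^{-2}\,dt$. The second one equals
\begin{align*}
\int_0^\infty\Big[\frac{ntA'+(n-2)A}{\rho^2}+A''+\frac{t^2B}{\rho^2}\Big]\log\frac t\rho\;dt
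&=\int_0^\infty B\,\log\frac t\rho\;dt\\
&=-\int_0^\infty\Big(\frac{A'}t+\frac{(n-2)A}{\rho^2}\Big)dt .
\end{align*}
In the last step we integrated by parts, using $(\log(t/\rho))'=1/(t\rho^2)$. The boundary terms vanish because $A'(0)=0$ and because $A$ and $A'$ decay at infinity. The two terms add up to $-\frac12\int_\R A'(t)\,t^{-1}\,dt$, and the claim follows from \eqref{eq:even} with $d=2$.
\end{proof}

\end{document}
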